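\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Interpolation, box splines, and zonotopal tilings]{Interpolation, exponential box splines,\\ and zonotopal tilings}
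\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a totally unimodular list of vectors $X$, Holtz and Ron conjectured and Lenz proved that the derivatives of the box spline given by the internal $\Pcal$-space interpolate uniquely at the interior lattice points of the zonotope. We extend this theorem to all lists of real vectors. The space of differential operators stays the same, the nodes are the interior vertices of any regular zonotopal tiling, and the box spline carries an exponential weight that may be arbitrarily close to $1$. Neither the weight nor the regularity can be dropped: there is a list for which every tiling fails without the weight, and a non-regular tiling that fails for every weight. For two classes of non-unimodular lists, one of which contains a rescaling of every list, we show that no weight is needed.
\end{abstract}

\maketitle

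\section{Introduction}

On the real line, interpolation by splines is governed by the theorem of Schoenberg and Whitney \cite{SW}: the problem has a unique solution when the nodes can be matched with $B$-splines that do not vanish on them. In several variables there is no such general criterion. It is already difficult to find a space of splines together with a natural set of nodes on which it interpolates uniquely.

One such pair was proposed by Holtz and Ron and established by Lenz. It is built from a totally unimodular list of vectors. In this paper we construct such pairs for arbitrary lists of real vectors, with no lattice present.

\medskip
Our setup is as follows. Let $X=(x_1,\ldots,x_N)$ be a list of non-zero vectors that spans $U\cong\R^d$. Equal vectors in different positions are regarded as different elements. We also view $X$ as a linear map $\R^X\to U$. We write $\BB(X)$ for the set of sublists that are bases of $U$, and $a_S:=\sum_{x\in S}x$ for $S\subseteq X$. The \emph{zonotope} is $Z(X):=X([0,1]^X)$. For $\lambda\in\R^X$, the \emph{exponential box spline} $B_X^\lambda$ of Ron \cite{Ron} is defined by
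\begin{equation}\label{eq:box}
 \int_U \psi(u)B_X^\lambda(u)\,\di u=\int_{[0,1]^X}e^{\pair{\lambda}{t}}\psi(Xt)\,\di t
\end{equation}
for all test functions $\psi$. Its support is $Z(X)$, and $B_X:=B_X^0$ is the ordinary box spline.

Each $u\in U$ is a linear form $p_u$ in the symmetric algebra of $U$. Substituting the directional derivative $D_u$ for $p_u$ turns a polynomial $p$ into a differential operator $p(D)$. Let $p_S:=\prod_{x\in S}p_x$. The \emph{central} and the \emph{internal $\Pcal$-space} are
\[
 \Pcal(Y):=\spa\{p_S: S\subseteq Y,\ Y\setminus S\text{ spans }U\}
 \quad\text{and}\quad
 \Pcal_-(X):=\bigcap_{x\in X}\Pcal(X\setminus x).
\]
In particular, $\Pcal(Y)=0$ if $Y$ does not span $U$. The list $X$ is \emph{totally unimodular} if all its bases generate the same lattice $\Lambda$. In that case $\Zcal_-(X)$ denotes the set of points of $\Lambda$ in the interior of $Z(X)$.

\begin{Theorem}[Lenz \cite{LenzInt}; conjectured in {\cite[Conjecture 1.8]{HR}}]\label{thm:Lenz}
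If $X$ is totally unimodular, then every real function on $\Zcal_-(X)$ is the restriction of $p(D)B_X$ for exactly one $p\in\Pcal_-(X)$.
\end{Theorem}

Lenz later expressed the solution in terms of Todd operators \cite{LenzTodd}. For integer lists that are not unimodular, there are usually more interior lattice points than $\Pcal_-(X)$ has dimensions. The known results in this case enlarge the space of operators. In \cite{LenzArith}, operators with periodic coefficients are applied to the truncated power, and the resulting functions are continuous at the lattice points but usually not everywhere. The deconvolution formulas of De Concini, Procesi, and Vergne \cite{DPV} and of Vergne \cite{Vergne}, who allows exponential weights, use periodic coefficients and translations. All these results need a lattice. We are not aware of a version of Theorem~\ref{thm:Lenz} for the space $\Pcal_-(X)$ itself beyond the unimodular case.

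\medskip
We keep the operators and change the nodes. A \emph{tiling} (or fine zonotopal tiling) of $X$ is a union $\Sigma$ of faces of the cube $[0,1]^X$ that $X$ maps bijectively onto $Z(X)$. Its \emph{tiles} are the images of the $d$-dimensional faces and its \emph{vertices} are the images of the $0$-dimensional faces. Let $\Vcal_-(\Sigma)$ be the set of vertices in the interior of $Z(X)$. This set always has $\dim\Pcal_-(X)$ elements.

A \emph{circuit vector} is a non-zero element of $\ker X$ with minimal support. We call $h\in\R^X$ \emph{generic} if
\[
 \delta(h):=\inf\bigl\{\abs{\pair{h}{c}}/\norm{c}_1 : c\text{ is a circuit vector}\bigr\}>0 .
\]
This excludes finitely many hyperplanes. If $h$ is generic, then it has a unique maximiser on each polytope $\Pi(u):=\{t\in[0,1]^X:Xt=u\}$, $u\in Z(X)$, and these maximisers form a tiling $\Sigma_h$. Such tilings are called \emph{regular} \cite{BS}.

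The next proposition shows that point evaluations make sense.

\begin{Proposition}\label{prop:continuous}
For all $\lambda\in\R^X$ and $p\in\Pcal_-(X)$, the distribution $p(D)B_X^\lambda$ is a Lipschitz function on $U$. In particular, it vanishes outside the interior of $Z(X)$.
\end{Proposition}

A finite set $\Theta\subseteq U$ is \emph{correct for $(X,\lambda)$} if for every $f:\Theta\to\R$ there is exactly one $p\in\Pcal_-(X)$ such that $p(D)B_X^\lambda$ equals $f$ on $\Theta$.

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $X$ be any list of non-zero vectors that spans $\R^d$.
\begin{enumerate}
\item Let $h$ be generic. Then $\Vcal_-(\Sigma_h)$ is correct for $(X,sh)$ for all but finitely many $s\in\R$. There is no exception with $s\ge (d+1)\log(2N)/\delta(h)$.
\item For all $\lambda$ outside a closed set of measure zero, $\Vcal_-(\Sigma)$ is correct for $(X,\lambda)$ for every regular tiling $\Sigma$. If the entries of $X$ are algebraically independent over $\Q$, then the word `regular' can be omitted.
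\item If $X$ is totally unimodular, then $\Vcal_-(\Sigma)=\Zcal_-(X)$ for every tiling $\Sigma$, and this set is correct for $(X,\lambda)$ for all $\lambda\in\R^X$.
\end{enumerate}
\end{Theorem}

Part (i) applies to all sufficiently small $s\neq0$, so an arbitrarily small perturbation of $B_X$ suffices. Theorem~\ref{thm:Lenz} is the case $\lambda=0$ of part (iii). We will also prove a statement of Schoenberg--Whitney type, in which each node may be moved anywhere within a half-open tile (Theorem~\ref{thm:SW}).

For many lists that are not unimodular, $B_X$ itself can be used. Fix a norm on $U$. We call $X$ \emph{lacunary} if
\[
 \dist(x_k,W)>\norm{x_1}+\cdots+\norm{x_{k-1}}
\]
for every $k$ and every subspace $W\not\ni x_k$ spanned by a sublist of $(x_{k+1},\ldots,x_N)$. Any list becomes lacunary when $x_1,x_2,\ldots$ are multiplied in turn by sufficiently large integers. This does not change $\Pcal_-(X)$.

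\begin{Theorem}\label{thm:noexception}
In each of the following cases, $\Vcal_-(\Sigma)$ is correct for $(X,\lambda)$ for all $\lambda\in\R^X$, including $\lambda=0$.
\begin{enumerate}
\item $X$ arises from a totally unimodular list by multiplying the members of a linearly independent sublist by positive integers, and $\Sigma$ is a regular tiling.
\item $X$ is lacunary and $\Sigma$ is any tiling.
\end{enumerate}
\end{Theorem}

One might hope that $B_X$ works for every list and every tiling, or at least for one tiling of each list. Both statements are false, and none of the restrictions in part (i) of the Main Theorem can be removed.

\begin{Theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item There is a list $X$ that has no tiling $\Sigma$ for which $\Vcal_-(\Sigma)$ is correct for $(X,0)$.
\item There are a list $X\subseteq\Z^2$ and a tiling $\Sigma$ such that $\Vcal_-(\Sigma)$ is not correct for $(X,\lambda)$ for any $\lambda\in\R^X$.
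\item There are a list $X\subseteq\Z$, a generic $h$, and a number $s>0$ such that $\Vcal_-(\Sigma_h)$ is not correct for $(X,sh)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The lists in Theorem~\ref{thm:sharp} satisfy algebraic relations. We do not know whether $\lambda=0$ can be used for almost every list $X$.
\end{Remark}

\begin{Remark}
Several of our ingredients are known. The count of interior vertices appears in \cite[Sections 2.2 and 2.3]{HR}. That exponential box splines are simplest for generic exponents was exploited by Ben-Artzi and Ron \cite{BAR} and by Dyn and Ron \cite{DR}, and the basis of $\Pcal(X)$ in Section~\ref{sec:collocation} goes back to \cite{DR}. Proving that a determinant is non-zero by degenerating it along the heights of a regular subdivision is a familiar device in the theory of sparse resultants \cite{CE}. Part (iii) of the Main Theorem follows from the deletion-contraction method of \cite{LenzInt} with little change, and Theorem~\ref{thm:noexception}(ii) adapts that method to tilings.
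\end{Remark}

\subsection*{Organisation of the article}
Section~\ref{sec:splines} contains basic facts about splines and the proof of Proposition~\ref{prop:continuous}. Deletion and contraction are treated in Section~\ref{sec:delcon} and the structure of tilings in Section~\ref{sec:tiles}. In Section~\ref{sec:collocation} we will prove parts (i) and (ii) of the Main Theorem. Part (iii) and Theorem~\ref{thm:noexception} will be proved in Section~\ref{sec:noexception}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:counter}.

\section{Splines and smoothness}\label{sec:splines}

In this section we will collect the properties of exponential box splines that we need.

Formula \eqref{eq:box} defines a measure $B_Y^\lambda$ for each sublist $Y\subseteq X$, where $\lambda$ is restricted to $Y$. It is the convolution of the measures attached to the single vectors of $Y$. For a basis $C$ it is the function
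\begin{equation}\label{eq:basis}
 B_C^\lambda(u)=\abs{\det C}^{-1}e^{\pair{\lambda}{C^{-1}u}}\ \text{ on }Z(C),\qquad B_C^\lambda(u)=0\ \text{ elsewhere}.
\end{equation}
Hence $B_Y^\lambda$ is a bounded function whenever $Y$ spans $U$. Let
\[
 q_x:=p_x-\lambda_x\quad\text{and}\quad \nabla_x f:=f-e^{\lambda_x}f(\cdot-x),
\]
and let $q_S$ and $\nabla_S$ be the products over $x\in S$. Integration by parts in \eqref{eq:box} gives
\begin{equation}\label{eq:diff}
 q_S(D)B_Y^\lambda=\nabla_S B_{Y\setminus S}^\lambda\qquad\text{for }S\subseteq Y.
\end{equation}
The family of all $S$ such that $Y\setminus S$ spans $U$ is closed under taking sublists. By expanding the products we therefore obtain, for every $\lambda$,
\begin{equation}\label{eq:qspan}
 \Pcal(Y)=\spa\{q_S:S\subseteq Y,\ Y\setminus S\text{ spans }U\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:continuous}]
By \eqref{eq:diff} and \eqref{eq:qspan}, $p(D)B_Y^\lambda$ is a bounded function for all $p\in\Pcal(Y)$. Let $p\in\Pcal_-(X)\subseteq\Pcal(X)$ and $f:=p(D)B_X^\lambda$. Then $f$ is bounded. For each $x\in X$ we have $p\in\Pcal(X\setminus x)$, so the distributional derivative
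\[
 D_xf=\lambda_xf+\nabla_x\,p(D)B_{X\setminus x}^\lambda
\]
is bounded too. Since $X$ spans $U$, the function $f$ is Lipschitz. It is supported in $Z(X)$, so it vanishes on the boundary.
\end{proof}

\begin{Lemma}\label{lem:gauge}
Let $\eta\in U^*$ and $\lambda'_x:=\lambda_x+\eta(x)$. There is a linear automorphism $p\mapsto p'$ of $\Pcal_-(X)$ such that $p(D)B_X^{\lambda'}=e^\eta\, p'(D)B_X^\lambda$.
\end{Lemma}

\begin{proof}
We have $B_X^{\lambda'}=e^\eta B_X^\lambda$. So the formula holds when $p\mapsto p'$ is the algebra automorphism given by $p_u\mapsto p_u+\eta(u)$. This automorphism preserves every $\Pcal(Y)$ by \eqref{eq:qspan}.
\end{proof}

Thus, when we ask whether $p\mapsto (p(D)B_X^\lambda)|_\Theta$ is injective or surjective, we may assume that $\lambda$ vanishes on a given linearly independent sublist.

\section{Deletion and contraction}\label{sec:delcon}

In this section we will describe deletion and contraction for $\Pcal$-spaces, for splines, and for tilings.

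Fix $x\in X$. A bar denotes the projection $U\to U/\R x$ and the induced map on polynomials. The \emph{contraction} $X/x$ is the image of the \emph{deletion} $X\setminus x$. We discard any zero vectors in $X/x$. This does not affect $\Pcal$-spaces, zonotopes, or tiles, and it multiplies the spline by a positive constant. If $U=0$, then $\Pcal_-(\emptyset)=\R$, the spline equals $1$, and the zonotope consists of one interior vertex. We call $x$ a \emph{coloop} if $X\setminus x$ does not span $U$. In this case $\Pcal_-(X)=0$.

We will use two known facts about $\Pcal$-spaces.

\begin{Theorem}[\cite{DR,HR}; see also \cite{LenzHier,CL}]\label{thm:known}
We have $\dim\Pcal(X)=\abs{\BB(X)}$. If $x\in X$ is not a coloop, then the sequence
\begin{equation}\label{eq:exact}
 0\longrightarrow\Pcal_-(X\setminus x)\xrightarrow{\ \cdot p_x\ }\Pcal_-(X)\xrightarrow{\ p\mapsto\bar p\ }\Pcal_-(X/x)\longrightarrow0
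\end{equation}
is exact.
\end{Theorem}

For $\lambda=0$ the next lemma is contained in \cite{LenzInt}.

\begin{Lemma}\label{lem:splinedelcon}
Suppose that $x$ is not a coloop and that $\lambda_x=0$. Let $p\in\Pcal_-(X)$, $f:=p(D)B_X^\lambda$, and $\bar f:=\bar p(D)B_{X/x}^\lambda$. There is a constant $\kappa>0$, independent of $p$, such that
\begin{equation}\label{eq:sum}
 \sum_{k\in\Z}f(u+kx)=\kappa\bar f(\bar u)\qquad\text{for all }u\in U.
\end{equation}
If $p=p_x\tilde p$ with $\tilde p\in\Pcal_-(X\setminus x)$, then $f=g-g(\cdot-x)$, where $g:=\tilde p(D)B^\lambda_{X\setminus x}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:box}, the integral of a test function $\psi$ against $\sum_kB_X^\lambda(\cdot+kx)$ is
\[
 \int_{[0,1]^{X\setminus x}}e^{\pair{\lambda}{t}}\int_\R\psi\bigl((X\setminus x)t+rx\bigr)\,\di r\,\di t .
\]
By Fubini's theorem, $\sum_kB_X^\lambda(u+kx)=\kappa B_{X/x}^\lambda(\bar u)$ as distributions in $u$. Here $\kappa$ accounts for the choice of Lebesgue measure on $U/\R x$ and for the discarded zero vectors. Applying $p(D)$ gives \eqref{eq:sum} as an identity of distributions. Both sides are continuous, so it holds pointwise. The last claim follows from \eqref{eq:diff}.
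\end{proof}

Now let $\Sigma$ be a tiling and let $\sigma:Z(X)\to\Sigma$ be the inverse of $X|_\Sigma$. It is continuous because $\Sigma$ is compact. A \emph{chord} is a non-empty intersection of $Z(X)$ with a line parallel to $x$, oriented by $x$. The results on tilings in this section and the next are essentially classical (see \cite{Shephard,RGZ,BS}). We include short proofs in the form we need.

\begin{Lemma}\label{lem:chord}
Every chord $L$ contains a unique segment $[v_L,v_L+x]$ such that the coordinate $\sigma_x$ is $0$ before it, increases linearly from $0$ to $1$ on it, and is $1$ after it. The other coordinates of $\sigma$ are constant on this segment.
\end{Lemma}

\begin{proof}
We have $\sigma_x=0$ at the first point of $L$ and $\sigma_x=1$ at the last, since otherwise $L$ could be prolonged. Suppose that $t\in\Sigma$ and $0<t_x<1$. As $\Sigma$ is a union of faces, it contains the whole segment obtained by letting $t_x$ vary in $[0,1]$. So each component of $\{u\in L:0<\sigma_x(u)<1\}$ is an interval $(v,v+x)$ on which $\sigma_x$ increases and the other coordinates are constant. By continuity there is at least one component. There cannot be two, because $\sigma_x$ would have to descend from $1$ to $0$ between them.
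\end{proof}

Let $\Sigma\setminus x$ be the image of $\Sigma$ under the map that forgets the coordinate $t_x$, and let
\[
 \Sigma/x:=\{t\in[0,1]^{X\setminus x}:\{t\}\times[0,1]\subseteq\Sigma\}.
\]
Both sets are unions of faces. Let $\rho(u):=u-\sigma_x(u)x$.

\begin{Lemma}\label{lem:tilingdelcon}
The set $\Sigma/x$ is a tiling of $X/x$, and $\bar v_L$ is a vertex of it if and only if $v_L$ and $v_L+x$ are vertices of $\Sigma$. If $x$ is not a coloop, then $\Sigma\setminus x$ is a tiling of $X\setminus x$, its vertices are the images under $\rho$ of the vertices of $\Sigma$, and
\begin{equation}\label{eq:count}
 \abs{\Vcal_-(\Sigma)}=\abs{\Vcal_-(\Sigma\setminus x)}+\abs{\Vcal_-(\Sigma/x)}.
\end{equation}
\end{Lemma}

\begin{proof}
Chords correspond bijectively to the points of $Z(X/x)$. So the claims about $\Sigma/x$ follow from Lemma~\ref{lem:chord}.

The line through a chord $L=[u_0,u_1]$ meets $Z(X\setminus x)$ in $L'=[u_0,u_1-x]$. The map $\rho$ sends $L$ onto $L'$, and its only non-trivial fibre is $[v_L,v_L+x]$. On this fibre the coordinates of $\sigma$ other than $\sigma_x$ are constant. Hence $\Sigma\setminus x$ is a tiling with the stated vertices.

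If $\bar v_L$ lies on the boundary of $Z(X/x)$, then $L$ and $L'$ contain no interior points of their zonotopes. Otherwise both have positive length and all their points except the endpoints are interior. An endpoint of $L$ is a vertex if and only if the corresponding endpoint of $L'$ is one. Moreover, $\rho$ identifies exactly one pair of vertices on $L$ if $\bar v_L$ is a vertex of $\Sigma/x$, and none otherwise. Summing over the chords gives \eqref{eq:count}.
\end{proof}

\section{Tiles and vertices}\label{sec:tiles}

In this section we will count tiles and interior vertices, and attach a vertex to each tile.

\begin{Lemma}\label{lem:tiles}
Let $\Sigma$ be a tiling. Its tiles cover $Z(X)$ and have disjoint interiors. There is exactly one tile for each $C\in\BB(X)$, and it has the form $\tau_C=a_{S_C}+Z(C)$, where $S_C\subseteq X\setminus C$ is the set of coordinates that equal $1$ on the corresponding face. Furthermore,
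\[
 \abs{\Vcal_-(\Sigma)}=\dim\Pcal_-(X).
\]
\end{Lemma}

\begin{proof}
Since $X|_\Sigma$ is injective, the free coordinates of each face of $\Sigma$ form a linearly independent sublist, and different tiles have disjoint interiors. The union of the tiles is closed and dense in $Z(X)$, so it equals $Z(X)$. For $x\in C$, the faces of $\Sigma$ with free coordinates $C$ correspond to the faces of $\Sigma/x$ with free coordinates $C\setminus x$. By induction on $d$ there is exactly one.

If $x$ is a coloop, then every vertex lies in one of the facets $Z(X\setminus x)$ and $x+Z(X\setminus x)$, so both sides of the last formula are $0$. If $d=0$, both are $1$. The general case follows by induction from \eqref{eq:exact} and \eqref{eq:count}.
\end{proof}

Consequently, $\Vcal_-(\Sigma)$ is correct as soon as the map $p\mapsto (p(D)B_X^\lambda)|_{\Vcal_-(\Sigma)}$ is either injective or surjective.

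\begin{Lemma}
If $h$ is generic, then it has a unique maximiser on each non-empty $\Pi(u)$, and the set $\Sigma_h$ of these maximisers is a tiling.
\end{Lemma}

\begin{proof}
The direction space of an edge of $\Pi(u)$ consists of all vectors in $\ker X$ that are supported on a certain sublist. It is one-dimensional, so it is spanned by a circuit vector. Thus $h$ is not constant on any edge, which proves uniqueness. By linear programming duality, $t$ maximises $h$ on $\Pi(Xt)$ if and only if it maximises $h-\eta\circ X$ on the cube for some $\eta\in U^*$. Hence $\Sigma_h$ is a union of faces.
\end{proof}

Fix a vector $w\in U$ that lies in no hyperplane spanned by elements of $X$. For a polytope $P$ let
\[
 P^w:=\{u: u+\eps w\in P\text{ for all sufficiently small }\eps>0\}.
\]
For small $\eps>0$, the point $u+\eps w$ lies on the boundary of no tile. So $Z(X)^w$, which contains the interior of $Z(X)$, is the disjoint union of the \emph{half-open tiles} $\tau_C^w$.

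For $C\in\BB(X)$, let $w_C\in\R^X$ be the solution of $Xw_C=w$ that is supported on $C$. Its support is all of $C$. Let $C^-$ be the set of its negative coordinates. Then $\tau_C^w$ contains exactly one vertex of $\Sigma$, namely
\[
 v_C:=a_{S_C}+a_{C^-}.
\]
We call $C$ \emph{inner} if $v_C$ lies in the interior of $Z(X)$. The map $C\mapsto v_C$ is a bijection from the set of inner bases to $\Vcal_-(\Sigma)$.

\section{Collocation matrices}\label{sec:collocation}

In this section we will prove the first two parts of the Main Theorem. We will work with the larger space $\Pcal(X)$, whose action on the spline can be written down explicitly.

Let $u\in U$, $E\in\BB(X)$, and $S\subseteq X\setminus E$. Let $t(u,E,S)\in\R^X$ be the solution of $Xt=u$ that is $1$ on $S$ and $0$ outside $E\cup S$. We call $(E,S)$ \emph{feasible at $u$} if $t(u,E,S)+\eps w_E\in[0,1]^X$ for all sufficiently small $\eps>0$. This means that $u\in(a_S+Z(E))^w$, and it implies $t(u,E,S)\in\Pi(u)$. Define
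\begin{equation}\label{eq:phi}
 \varphi_E^\lambda(u):=\sum_{S:\ (E,S)\text{ feasible at }u}(-1)^{\abs S}e^{\pair{\lambda}{t(u,E,S)}}.
\end{equation}
By \eqref{eq:basis} and \eqref{eq:diff}, this function represents the distribution $\abs{\det E}\,q_{X\setminus E}(D)B_X^\lambda$.

Let $\Sigma$ be a tiling. Choose a point $u_C\in\tau_C^w$ for each inner basis $C$, and let $\Theta$ be the set of these points. For all other bases put $u_C:=v_C$, which is a boundary point of $Z(X)$. The \emph{collocation matrix} is
\begin{equation}\label{eq:M}
 M(\lambda):=\Bigl(e^{-\pair{\lambda}{\sigma(u_C)}}\varphi_E^\lambda(u_C)\Bigr)_{C,E\in\BB(X)}.
\end{equation}
Feasibility does not depend on $\lambda$. So $\det M(\lambda)$ is a finite linear combination of functions $e^{\pair{\lambda}{k}}$ with $k\in\R^X$.

\begin{Lemma}\label{lem:collocation}
If $\det M(\lambda)\neq0$, then $\Theta$ is correct for $(X,\lambda)$.
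\end{Lemma}

\begin{proof}
Suppose that $p=\sum_E\gamma_E\abs{\det E}\,q_{X\setminus E}$ lies in $\Pcal_-(X)$ and that the continuous function $f:=p(D)B_X^\lambda$ vanishes on $\Theta$. We claim that $\gamma=0$.

The functions $f$ and $\sum_E\gamma_E\varphi_E^\lambda$ agree almost everywhere. Outside finitely many hyperplanes transversal to $w$ both are continuous, so they agree there. At any point $u$, each of them is the limit of its values at $u+\eps w$ as $\eps\searrow0$. Hence they agree everywhere. By Proposition~\ref{prop:continuous}, $f$ vanishes on the boundary of $Z(X)$, and so $f(u_C)=0$ for all $C\in\BB(X)$. Thus $M(\lambda)\gamma=0$, which proves the claim.

For $p=0$ the claim says that the polynomials $q_{X\setminus E}$ are linearly independent. By \eqref{eq:qspan} and Theorem~\ref{thm:known} they form a basis of $\Pcal(X)$. So the claim applies to every $p\in\Pcal_-(X)$, and evaluation on $\Theta$ is injective. Finally, $\abs\Theta=\abs{\Vcal_-(\Sigma)}=\dim\Pcal_-(X)$.
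\end{proof}

\begin{Theorem}\label{thm:SW}
Let $h$ be generic and $\Sigma=\Sigma_h$. Let $\Theta$ consist of one arbitrary point of $\tau_C^w$ for each inner basis $C$. Then $\Theta$ is correct for $(X,sh)$ for all but finitely many $s\in\R$, and it is correct for $(X,\lambda)$ for all $\lambda$ outside a closed set of measure zero.
\end{Theorem}

\begin{proof}
The point $\sigma(u_C)$ is the unique maximiser of $h$ on $\Pi(u_C)$. So, as $s\to+\infty$, each term of the entry $M(sh)_{C,E}$ tends to $0$ unless $t(u_C,E,S)=\sigma(u_C)$. This equation holds for at most one $S$. Hence $M(sh)$ converges to a matrix $M^\infty$ with entries in $\{0,\pm1\}$. Its diagonal entries are non-zero, since $(C,S_C)$ is feasible at $u_C$ and $t(u_C,C,S_C)=\sigma(u_C)$.

Suppose that $M^\infty_{C,E}\neq0$ with $E\neq C$. For small $\eps>0$, the point $\sigma(u_C)+\eps w_E$ then lies in $\Pi(u_C+\eps w)$. Since $u_C\in\tau_C^w$, the unique maximiser of $h$ on this polytope is $\sigma(u_C)+\eps w_C$. The vectors $w_E$ and $w_C$ have different supports, so
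\[
 \pair{h}{w_E}<\pair{h}{w_C}.
\]
Therefore $M^\infty$ is triangular when the bases are ordered by $\pair{h}{w_C}$, and $\det M^\infty=\pm1$.

It follows that $s\mapsto\det M(sh)$ is a non-zero linear combination of real exponentials. By Rolle's theorem such a function has finitely many real zeros. It also follows that the real analytic function $\det M(\lambda)$ is not identically zero, so its zero set is closed and has measure zero. Now apply Lemma~\ref{lem:collocation}.
\end{proof}

For the rest of this section, $\Sigma$ is any tiling and $u_C=v_C$ for all $C$, so that $\Theta=\Vcal_-(\Sigma)$. For $x\in X\setminus E$, let $c_{x,E}\in\ker X$ be the vector supported on $E\cup x$ whose $x$-coordinate is $1$. Let $v$ be a vertex, so that $\sigma(v)$ is the indicator vector of a sublist $A$. Then
\begin{equation}\label{eq:exponent}
 t(v,E,S)-\sigma(v)=\sum_{x\in R}\pm c_{x,E},
\end{equation}
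where $R$ is the symmetric difference of $S$ and $A\setminus E$. We write $M(\lambda)=M^0+M^1(\lambda)$, where the constant matrix $M^0$ collects the terms with $R=\emptyset$.

\begin{Lemma}\label{lem:inverse}
The matrix $M^0$ is invertible. Its inverse has entries in $\{0,\pm1\}$, and at most $2^d$ non-zero entries in each row.
\end{Lemma}

\begin{proof}
For $v$ and $A$ as above, let $m(v,E)$ be the term with $R=\emptyset$ in $e^{-\pair{\lambda}{\sigma(v)}}\varphi^\lambda_E(v)$. Explicitly, $m(v,E)=(-1)^{\abs{A\setminus E}}$ if $A\cap E=E^-$, and $m(v,E)=0$ otherwise. If $m(v,E)\neq0$, then $v\in Z(X)^w$, so $v$ is one of the points $v_C$.

Let $F\in\BB(X)$ and sum $m(v,E)$ over the $2^d$ vertices of $\tau_F$. If $F\neq E$, pick $x\in F\setminus E$. Adding $x$ to $A$ or removing it changes the sign of $m(v,E)$, so the sum is $0$. If $F=E$, the sum is $(-1)^{\abs{S_F}}$. Hence the inverse of $M^0$ has the entry $(-1)^{\abs{S_F}}$ in position $(F,C)$ if $v_C$ is a vertex of $\tau_F$, and $0$ otherwise.
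\end{proof}

\begin{proof}[Proof of parts (i) and (ii) of the Main Theorem]
There are only finitely many tilings. So Theorem~\ref{thm:SW} yields everything except the bound in (i) and the last sentence of (ii).

\emph{The bound.} We may assume that $N>d$. Let $\Sigma=\Sigma_h$ and suppose that $r:=e^{-s\delta(h)}\le(2N)^{-(d+1)}$. Let $k$ be the vector \eqref{eq:exponent} for a pair $(E,S)$ that is feasible at $v$. Like every element of $\ker X$, it is a sum of circuit vectors $c$ whose non-zero entries have the same signs as the corresponding entries of $k$ \cite{Rock}. Each point $\sigma(v)+c$ lies coordinatewise between $\sigma(v)$ and $\sigma(v)+k$, and hence in $\Pi(v)$. So $\pair{h}{c}$ is negative, and therefore at most $-\delta(h)\norm{c}_1$. Summing gives
\[
 \pair{h}{k}\le-\delta(h)\norm{k}_1\le-\delta(h)\abs R .
\]
Thus each entry of $M^1(sh)$ has absolute value at most $(1+r)^N-1<2Nr$. There are at most $N^d$ columns. In the maximum row sum norm, Lemma~\ref{lem:inverse} now gives
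\[
 \norm{(M^0)^{-1}M^1(sh)}<2^d\cdot N^d\cdot 2Nr\le1 .
\]
So $M(sh)$ is invertible and Lemma~\ref{lem:collocation} applies.

\emph{Algebraically independent entries.} We first show that the vectors $c_{x,E}$ are linearly independent over $\Q$. Suppose that $\sum n_{x,E}c_{x,E}=0$ with rational coefficients, and fix $E$ such that some $n_{x,E}$ is non-zero. The relation is an identity of rational functions in the entries of $X$. So it holds for all matrices whose maximal minors are non-zero. Let such a matrix tend to one in which $E$ spans a hyperplane, all other maximal minors are non-zero, and $y:=\sum_xn_{x,E}\,x$ lies outside this hyperplane. The terms that belong to other bases stay bounded. The $E$-coordinates of $\sum_xn_{x,E}c_{x,E}$ are given by $-E^{-1}y$, which is unbounded. This is a contradiction.

Now let $\Sigma$ be any tiling and expand $\det M(\lambda)$. Each product in the expansion uses each column once. By \eqref{eq:exponent} we obtain $\det M^0$ plus terms $\pm e^{\pair{\lambda}{k}}$, where $k$ is a non-empty signed sum of distinct vectors $c_{x,E}$. All these $k$ are non-zero, and $\det M^0\neq0$. Distinct exponentials are linearly independent, so $\det M(\lambda)$ is not identically zero. We conclude as in the proof of Theorem~\ref{thm:SW}.
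\end{proof}

\section{Lists without exceptional exponents}\label{sec:noexception}

In this section we will complete the proof of the Main Theorem and prove Theorem~\ref{thm:noexception}.

\begin{proof}[Proof of part (iii) of the Main Theorem]
Each tile is a lattice parallelepiped spanned by a basis of $\Lambda$, so its lattice points are its vertices. Hence $\Vcal_-(\Sigma)=\Zcal_-(X)$.

It remains to show that $p=0$ if $f=p(D)B_X^\lambda$ vanishes on $\Lambda$. We use induction on $N$. The cases where $d=0$ or $X$ has a coloop are trivial. Otherwise pick $x\in X$ and assume that $\lambda_x=0$ (Lemma~\ref{lem:gauge}). The lists $X\setminus x$ and $X/x$ are totally unimodular. By \eqref{eq:sum}, $\bar f$ vanishes on $\bar\Lambda$, so $\bar p=0$. By \eqref{eq:exact}, $p=p_x\tilde p$ with $\tilde p\in\Pcal_-(X\setminus x)$. In the notation of Lemma~\ref{lem:splinedelcon}, the restriction of $g$ to $\Lambda$ is periodic in direction $x$ and has finite support. So it vanishes, and $\tilde p=0$.
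\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noexception}(i)]
Let $X$ arise from the totally unimodular list $X^0\subseteq\Lambda$ by multiplying each $y$ in the independent sublist $Y$ by $m_y$. Then $\Pcal_-(X)=\Pcal_-(X^0)$. By Lemma~\ref{lem:gauge} it suffices to consider exponents $\lambda$ that vanish on $Y$. For those,
\begin{equation}\label{eq:multiples}
 p(D)B_X^\lambda=\Phi\bigl(p(D)B_{X^0}^\lambda\bigr),
\end{equation}
where $\Phi$ is the product over $y\in Y$ of the operators $f\mapsto m_y^{-1}\sum_{j=0}^{m_y-1}f(\cdot-jy)$.

Let $\Xi$ be the space of functions on $\Lambda$ that are supported in $\Zcal_-(X^0)$. By part (iii) of the Main Theorem, the restrictions to $\Lambda$ of the functions \eqref{eq:multiples} form the space $\Phi(\Xi)$. This space does not depend on $\lambda$. As $\Vcal_-(\Sigma)\subseteq\Lambda$, evaluation on $\Vcal_-(\Sigma)$ is surjective either for all $\lambda$ or for none. Part (i) of the Main Theorem rules out the second possibility.
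\end{proof}

\begin{Example}
Linear independence is needed here. Let $X=(2,1,1,1,3)$ and $\lambda=0$. By \eqref{eq:multiples} with $X^0=(1,1,1,1,1)$, the generating functions $\sum_{j\in\Z}p(D)B_X(j)\xi^j$ are the products $F(\xi)G(\xi)$, where $F=(1+\xi)(1+\xi+\xi^2)$ and $G\in\spa\{\xi,\ldots,\xi^4\}$. The choice $G=\xi F(-\xi)$ gives $\xi-\xi^7$. So the set of partial sums $\{2,3,4,5\}$ is not correct for $(X,0)$.
\end{Example}

We call $x\in X$ \emph{long} if $Z(X\setminus x)$ and $x+Z(X\setminus x)$ are disjoint.

\begin{Lemma}\label{lem:long}
Suppose that $x$ is long and not a coloop, and that $\lambda_x=0$. Let $\Sigma$ be a tiling. Then $\Vcal_-(\Sigma)$ is correct for $(X,\lambda)$ if and only if $\Vcal_-(\Sigma\setminus x)$ is correct for $(X\setminus x,\lambda)$ and $\Vcal_-(\Sigma/x)$ is correct for $(X/x,\lambda)$.
\end{Lemma}

\begin{proof}
We use the notation of Section~\ref{sec:delcon}. Every chord $L$ is shorter than $2x$, so \eqref{eq:sum} becomes
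\begin{equation}\label{eq:longcon}
 \kappa\bar f(\bar v_L)=f(v_L)+f(v_L+x).
\end{equation}
Let $p=p_x\tilde p$ and let $v$ be a vertex of $\Sigma$. The points $\rho(v)\pm x$ lie outside $Z(X\setminus x)$, so
\begin{equation}\label{eq:longdel}
 f(v)=g(v)-g(v-x)=(-1)^{\sigma_x(v)}g(\rho(v)).
\end{equation}
Recall that $f$, $\bar f$, and $g$ vanish at boundary vertices.

Suppose that the two smaller sets are correct and that $f$ vanishes on $\Vcal_-(\Sigma)$. Then $\bar p=0$ by \eqref{eq:longcon} and Lemma~\ref{lem:tilingdelcon}. So $p=p_x\tilde p$ by \eqref{eq:exact}, and $\tilde p=0$ by \eqref{eq:longdel}.

Conversely, suppose that $\Vcal_-(\Sigma)$ is correct. By \eqref{eq:longdel}, evaluation on $\Vcal_-(\Sigma\setminus x)$ is injective. If $\bar v_L\in\Vcal_-(\Sigma/x)$, then $L$ meets the interior of $Z(X)$ and is longer than $x$. So at least one of $v_L$ and $v_L+x$ is an interior vertex. Hence the values \eqref{eq:longcon} can be prescribed independently on all these chords, and evaluation on $\Vcal_-(\Sigma/x)$ is surjective.
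\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noexception}(ii)]
We use induction on $N$. The cases where $d=0$ or $X$ has a coloop are trivial. Let $x:=x_N$. Taking $W=0$ in the definition of a lacunary list shows that $x$ is long. The list $X\setminus x$ is lacunary. So is $X/x$ with respect to the quotient norm, because $\dist(\bar x_k,\bar W)=\dist(x_k,W+\R x)$ and $\norm{\bar x_i}\le\norm{x_i}$. Now apply Lemmas~\ref{lem:gauge} and~\ref{lem:long}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section we will prove Theorem~\ref{thm:sharp}. We start in dimension one.

By Lemma~\ref{lem:chord}, a tiling of a list of positive numbers is the same as an ordering of the list, and its vertices are the partial sums. It equals $\Sigma_h$ whenever $h_x/x$ is strictly decreasing along this ordering. In any dimension, replacing $x$ by $-x$ and $t_x$ by $1-t_x$ translates $B_X$ and all tiles by $-x$. So changes of sign do not affect correctness for $\lambda=0$.

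\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
Let $X=(5,5,1,1,1,1,10,10)$ and let $h_i/x_i$ be strictly decreasing. Then $10,11,12,13,14$ are interior vertices of $\Sigma_h$. Let $Y=(5,5,10,10)$ and $\lambda=sh$. By \eqref{eq:diff}, on the interval $(9,15)$ we have
\[
 q_Y(D)B_X^{\lambda}=\bigl(e^{s(h_1+h_2)}-e^{sh_7}-e^{sh_8}\bigr)\,B^{\lambda}_{(1,1,1,1)}(\cdot-10).
\]
The factor in brackets is $-1$ at $s=0$. It is positive for large $s$, because $h_1+h_2>\max(h_7,h_8)$. So it vanishes for some $s>0$. For this $s$, all functions $p(D)B_X^\lambda$ satisfy the same linear differential equation of order four on $(9,15)$. They cannot take arbitrary values at five points of this interval.
\end{proof}

\begin{Lemma}\label{lem:end}
There are an integer $m\ge1$ and a real number $b>1$ with the following property. If $\Sigma$ is a tiling of the list $X=(1,\ldots,1,b)$ with $m$ ones in which $b$ comes first or last, then $\Vcal_-(\Sigma)$ is not correct for $(X,0)$.
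\end{Lemma}

\begin{proof}
By reflection we may assume that $b$ comes last, so the nodes are $1,\ldots,m$. For a polynomial $g$, let $g_+$ equal $g$ on $[0,\infty)$ and $0$ elsewhere. The spline $B_X$ is a multiple of $\nabla_1^m\nabla_b(u^m)_+$, and $\Pcal_-(X)$ consists of the polynomials of degree less than $m$. So the functions $p(D)B_X$ are the functions $\nabla_1^m\nabla_bg_+$ with $\deg g\le m$ and $g(0)=0$, and $p\neq0$ if $g\neq0$. It suffices to find such a $g\neq0$ with $g(j)=g_+(j-b)$ for $j=1,\ldots,m$.

Let $m\ge6$ and $b=m-r$ with $5/2\le r\le3$. The conditions on $g$ become
\[
 g(j)=0\quad(0\le j\le m-3),\qquad g(m-i)=g(r-i)\quad(i=0,1,2).
\]
The polynomials of degree at most $m$ that satisfy the first group are spanned by the Lagrange polynomials
\[
 \ell_k(u)=\frac{(-1)^k}{k!\,(m-k)!}\cdot\frac{\prod_{j=0}^m(u-j)}{u-m+k}\qquad(k=0,1,2)
\]
for the points $m$, $m-1$, and $m-2$. So we need $\det(I-K(r))=0$, where $K(r)$ is the matrix with entries $K_{ik}=\ell_k(r-i)$ for $0\le i,k\le2$.

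We have $K(3)=0$, so the determinant is $1$ at $r=3$. Now let $r=5/2$ and $m\to\infty$. For fixed $u\notin\Z$, the product $\prod_{j=0}^m\abs{u-j}=\abs{\Gamma(m+1-u)/\Gamma(-u)}$ has exact order $m!\,m^{-u}$. Hence $\abs{K_{ik}}$ has exact order $m^{i+k-7/2}$. The principal minor of $K$ on an index set $J$ is therefore $O\bigl(\prod_{i\in J}m^{2i-7/2}\bigr)$. This tends to $0$ unless $J=\emptyset$ or $J=\{2\}$. Thus
\[
 \det(I-K(5/2))=1-K_{22}+o(1).
\]
The entry $K_{22}=\ell_2(1/2)$ has sign $(-1)^{m+1}$ and exact order $m^{1/2}$. So the determinant is negative for large odd $m$. For such $m$ it vanishes at some $r\in(5/2,3)$.
\end{proof}

We will now construct a list all of whose tilings have this bad tiling as a minor.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $m$ and $b$ be as in Lemma~\ref{lem:end}, and let $n:=m+1$ and $d:=4^n$. Let $G$ be a $(d\times n)$-matrix whose rows are all the vectors in $\{\pm1,\pm b\}^n$, and let $y_1,\ldots,y_n$ be its columns. Fix $T>nb$ and let $z_j:=Te_j$, where $e_1,\ldots,e_d$ is the standard basis. Put
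\[
 X:=(y_1,\ldots,y_n,z_1,\ldots,z_d)\quad\text{and}\quad C:=(z_1,\ldots,z_d).
\]
Suppose that $\Sigma$ is a tiling and $\Vcal_-(\Sigma)$ is correct for $(X,0)$. Changing the signs of some columns only permutes the rows of $G$. So we may assume that $S_C=\emptyset$.

For each $j$, contracting all $z_k$ with $k\neq j$ gives a tiling $\Sigma_j$ of the one-dimensional list $(G_{j1},\ldots,G_{jn},T)$. At every stage of this process, including the last, each remaining $z_k$ is long, because the zonotope of the other vectors has width at most $nb$ in the $k$th coordinate. It is not a coloop, because $G_{k1}\neq0$. By Lemma~\ref{lem:long}, the set $\Vcal_-(\Sigma_j\setminus z_j)$ is correct for the $j$th row of $G$ and $\lambda=0$.

Suppose that the $j$th row is positive. Since $S_C=\emptyset$, the vector $z_j$ comes first in $\Sigma_j$. Let $y_{i(j)}$ be the vector that comes next. Then
\[
 P_j:=z_j+Z\bigl((C\setminus z_j)\cup y_{i(j)}\bigr)
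\]
is a tile of $\Sigma$. Renumber the rows so that the first row is $(1,\ldots,1)$, and the second row has the entry $b$ in position $i(1)$ and ones elsewhere.

We claim that $i(2)=i(1)$. Otherwise the first two coordinates of $y_{i(1)}$ are $(1,b)$ and those of $y_{i(2)}$ are $(1,1)$. Take $1<\beta<b$ and a small $\eps>0$, and let
\[
 u:=(T+\eps,\ T+\beta\eps,\ T/2,\ldots,T/2).
\]
The first coordinate of $u-z_1-\eps y_{i(1)}$ is $0$ and all others lie in $(0,T)$. The second coordinate of $u-z_2-\beta\eps y_{i(2)}$ is $0$ and all others lie in $(0,T)$. So $u$ is an interior point of the two different tiles $P_1$ and $P_2$, which is impossible. This proves the claim.

Hence $b$ comes first in $\Sigma_2\setminus z_2$. This contradicts Lemma~\ref{lem:end}.
\end{proof}

The last example is a pinwheel tiling of an octagon. Non-regular tilings of polygons are studied in \cite{ER}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
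Let $X$ consist of $y_1=(6,0)$, $y_2=(0,6)$, and $80$ copies each of $z_1=\frac15(1,2)$ and $z_2=\frac15(-2,1)$. Dilating by $5$ gives a list in $\Z^2$. We translate the zonotope and the splines so that they are centred at the origin. The zonotope becomes the octagon
\[
 O=\{u:\ \abs{u_1},\abs{u_2}\le27,\quad \abs{u_1+2u_2},\abs{2u_1-u_2}\le49\}.
\]
Its points are the sums $\alpha_1z_1+\alpha_2z_2+\beta_1y_1+\beta_2y_2$ with $\abs{\alpha_i}\le40$ and $\abs{\beta_i}\le\frac12$. Let $\vartheta$ be the rotation by $\pi/2$. It acts on the pairs $\alpha$ and $\beta$ by the same rotation.

\emph{The tiling.} Consider the three parallelograms given by
\begin{align*}
 &\beta_1=\beta_2=\tfrac12,\quad\alpha_1\ge0,\quad\alpha_2\ge0;\\
 &\beta_2=\tfrac12,\quad\alpha_1=0,\quad\alpha_2\ge0;\\
 &\beta_2=\tfrac12,\quad\alpha_1\ge0,\quad\alpha_2=40.
\end{align*}
We denote the first of them by $Q$. Together they tile the hexagon with vertices $(3,3)$, $(11,19)$, $(-5,27)$, $(-11,27)$, $(-19,11)$, and $(-3,3)$. The four rotations of this hexagon and the square $[-3,3]^2$, given by $\alpha=0$, tile $O$. The coordinates $(\alpha,\beta)$ agree on common edges, so they are well-defined functions on $O$.

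We lift $O$ to the cube by giving $y_i$ the coordinate $\beta_i+\frac12$ and giving the copies of $z_i$ the coordinates $\min(1,\max(0,\alpha_i+40-k))$ for $k=0,\ldots,79$. The image is a union of faces, and hence a tiling $\Sigma$. Every point of a square $\vartheta^jQ$ at which $\alpha$ is integral is a vertex. Since $(1,0)=z_1-2z_2$ and $(0,1)=2z_1+z_2$, this includes all points of $\Z^2$ in these four squares.

\emph{A linear relation.} Let $\chi(n):=\pm1$ if $n\equiv\pm1\pmod 6$, and $\chi(n):=0$ otherwise. Let $\iota(n):=1$ if $\abs n=5$, and $\iota(n):=0$ otherwise. Define
\[
 \mu(n_1,n_2):=\chi(n_1)\chi(n_2)\bigl(\iota(n_2)-\iota(n_1)\bigr).
\]
The support of $\mu$ consists of the points $(n,5)$ with $\chi(n)\neq0$ and $\abs n\neq5$, together with their rotations. The line $u_2=5$ meets $O$ in the interval $-22\le u_1\le27$. It meets the squares $\vartheta Q$, $Q$, and $\vartheta^3Q$ in the intervals $[-22,-7]$, $[-1,4]$, and $[7,27]$. The only integers $n$ in the two gaps with $\chi(n)\neq0$ are $\pm5$. So every point of $O$ at which $\mu\neq0$ is a vertex of $\Sigma$.

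By Lemma~\ref{lem:gauge} we may assume that $\lambda_{y_1}=\lambda_{y_2}=0$. Let $f$ be the centred translate of $p(D)B_X^\lambda$, where $p\in\Pcal_-(X)$. By \eqref{eq:sum}, the sum $\sum_kf(u_1+6k,u_2)$ does not depend on $u_1$. Hence $\sum_n\chi(n)f(n,u_2)=0$ for all $u_2$. In the same way, $\sum_n\chi(n)f(u_1,n)=0$ for all $u_1$. It follows that
\[
 \sum_{v\in\Z^2}\mu(v)f(v)=0 .
\]
Since $f$ vanishes outside the interior of $O$, this is a linear relation between the values of $f$ on $\Vcal_-(\Sigma)$. It is non-trivial, because $(1,5)$ is an interior point and $\mu(1,5)=-1$. So evaluation on $\Vcal_-(\Sigma)$ is not surjective.
\end{proof}

\end{document}
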